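\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}

\title{A Short Proof for the Integrality Ratio\\ of the Tetrahedron Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hougardy and Zhong showed that the integrality ratio of the subtour LP tends to $4/3$ on their tetrahedron instances of the Euclidean Traveling Salesman Problem. We give a short proof from first principles. It uses four disjoint discs and one lemma: inside each disc, every tour is at least four times as long as the radius, up to a constant multiple of the vertex spacing. No property of optimum tours is needed. The proof covers the original and the modified instances at once and yields the rate of convergence.
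\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; Euclidean TSP; subtour LP; integrality ratio; disc packing}

\section{Introduction}

In the \textsc{Euclidean TSP} we are given a finite set $V$ of points in the plane, called vertices. A \emph{tour} is a Hamiltonian cycle on $V$ with straight edges, and $\OPT(V)$ is the length of a shortest tour. The standard lower bound on $\OPT(V)$ is the value $\LP(V)$ of the \emph{subtour LP}~\cite{DFJ}:
\begin{align*}
\min \sum_{\{u,v\}\subseteq V} &\dist(u,v)\,x_{uv}\\
x(\delta(v)) &= 2 && \text{for all } v\in V\\
x(\delta(X)) &\ge 2 && \text{for all } \emptyset\ne X\subsetneq V\\
0\le x_{uv}&\le 1 && \text{for all edges } uv.
\end{align*}
Here $\delta(X)$ is the set of edges with exactly one end in $X$. Given the degree equations, the constraint for $X$ is equivalent to $x(E[X])\le |X|-1$. The quotient $\OPT(V)/\LP(V)$ is the \emph{integrality ratio} of $V$. According to the $4/3$-Conjecture it never exceeds $4/3$, even for general metrics.

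Hougardy~\cite{Hou} found the first Euclidean instances whose ratio tends to $4/3$. Hougardy and Zhong~\cite{HZ} then introduced the \emph{tetrahedron instances} $T_{n,m}$ and a modification $T'_{n,m}$. Their main theorem \cite[Theorem~3.19 and Corollary~3.20]{HZ} says that for $n\le\frac32m$ and $n\to\infty$ the ratio of both families tends to $4/3$. The proof gives an error of $O(1/n)$. It determines the optimum tours of $T'_{n,m}$ exactly, by a long sequence of exchange arguments and geometric estimates.

The shortest earlier proof that we know is due to Zhong~\cite[Section~3]{Zho}. It bounds the limit from below for fine subdivisions of any 2-edge-connected plane graph, and hence for $T_{n,m}$. Zhong deletes the vertices near the branch points, uses that an optimum tour is a simple polygon, bounds the number of its edges between different segments, completes these edges to a $T$-join, and takes an iterated limit. No rate of convergence is stated.
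\medskip

\noindent\textbf{New results.}
We derive the lower bound on the tour length from a single counting argument in a disc (Lemma~\ref{lem:disc}). It applies to every tour and needs no exchange steps, auxiliary instances or iterated limits. We obtain that the ratio of $T_{n,m}$ and of $T'_{n,m}$ differs from $4/3$ by $O(1/n+1/m)$, with no relation required between $n$ and $m$. The description of the optimum tours in~\cite{HZ} is bypassed, and we do not reprove it.

We use no outside results, but several ideas have predecessors. Bounding tours by disjoint discs is the method of control zones and moats of J\"unger and Pulleyblank~\cite{JP}. That parity causes the gap is the point of Zhong's proof, and our four radii form a dual solution of the $T$-join problem that occurs there. Nested cuts across three paths appear in the path inequalities of Cornu\'ejols, Fonlupt and Naddef~\cite{CFN}. The cost of switching between lines is weighed against the resulting saving already in~\cite{Hou}. The half-integral LP solution is taken from~\cite{HZ}.
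\medskip

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:instances} defines the instances and the four discs. Section~\ref{sec:tours} bounds the length of tours, and Section~\ref{sec:limit} adds the LP bounds and completes the proof of the main theorem. Section~\ref{sec:rate} is a supplement which shows that the same argument also improves the numerical bounds on the ratio given in~\cite{HZ}.

\section{The Tetrahedron Instances and Their Four Discs}\label{sec:instances}

We recall the two families from~\cite{HZ} and then collect the properties needed for the lower bound.

\subsection{The Instances \boldmath $T_{n,m}$ and $T'_{n,m}$}

As in~\cite{HZ} we assume $n\ge40$ and $m\ge22$. Take an equilateral triangle of side length $n$ with \emph{corners} $A,B,C$ and center $M$. Divide each side into $n$ parts of length $1$, and each of $AM$, $BM$, $CM$ into $m$ parts of length $\gamma:=n/(\sqrt3\,m)$. The endpoints of all parts form $T_{n,m}$. Those on the boundary of the triangle are \emph{base vertices}, and the others are \emph{internal vertices}. Deleting the internal vertices that are closer than $\mu:=\max\{10,4+4\gamma\}$ to a corner gives $T'_{n,m}$.

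From now on $V$ is either of the two instances, and
\[
h:=\max\{1,\gamma\},\qquad L:=n+n/\sqrt3 .
\]
We have $\mu\le10h$. Since $\gamma\le n/38$, we also have $\mu\le n/4<(m-2)\gamma$.

Let $G$ be the graph on $V$ that joins consecutive vertices along each of the six segments between $A,B,C,M$. It has total length $3L$. It is a subdivision of $K_4$, and since $\mu<(m-2)\gamma$ each of its six paths has at least three edges.

\subsection{The Four Discs}

Consider the open discs of radius $n/2$ around $A$, $B$, $C$ and the open disc of radius $n/\sqrt3-n/2$ around $M$ (Figure~\ref{fig:discs}). \emph{The four radii add up to $L$.} The distance between any two centers is the sum of the two radii, so the discs are pairwise disjoint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.33]
\foreach \w in {0,120,240}{
  \begin{scope}[rotate=\w]
    \draw[fill=blue!8] (0,6.9282) circle (6);
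  \end{scope}}
\draw[fill=red!15] (0,0) circle (0.9282);
\foreach \w in {0,120,240}{
  \begin{scope}[rotate=\w]
    \foreach \i in {0,...,39} \fill ({-6+0.3*\i},-3.4641) circle (0.07);
    \foreach \j in {0,...,21} \fill (0,{0.31492*\j}) circle (0.07);
  \end{scope}}
\node[left] at (-6,-3.4641) {$A$};
\node[right] at (6,-3.4641) {$B$};
\node[above] at (0,6.9282) {$C$};
\end{tikzpicture}
\caption{The instance $T_{40,22}$ and the four discs. The small disc has center $M$.}
\label{fig:discs}
\end{figure}

\begin{lemma}\label{lem:spokes}
Let $D$ be one of the four discs, with center $O$ and radius $R$.
\begin{enumerate}
\item[(a)] The vertices in $D$ lie on three radii of $D$, called \emph{spokes}. The smallest angle $\alpha$ between two spokes is $30^\circ$ if $O$ is a corner and $120^\circ$ if $O=M$.
\item[(b)] If $10h\le r<R-h$, then each spoke contains a vertex whose distance from $O$ lies in $(r,r+h]$. If $V=T_{n,m}$ or $O=M$, this holds for all $0\le r<R-h$.
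\end{enumerate}
\end{lemma}

\begin{proof}
Each of the six segments consists of one radius of each of the two discs around its ends, and so it avoids the other two discs. This gives (a). Consecutive vertices of $T_{n,m}$ on a segment are at most $h$ apart. A deleted vertex is closer than $\min\{10h,n/2\}$ to a corner, and in particular lies in the disc of that corner. This gives (b).
\end{proof}

\section{The Length of Tours}\label{sec:tours}

A tour crosses a circle around $O$ an even number of times. Four crossings at every radius would give length $4R$ inside the disc. If two circles that are sufficiently far apart are crossed only twice, then between them two paths have to serve three spokes. One path must then change spokes, and this pays for the missing crossings.

To make this precise, define the length of a tour \emph{inside} $D$ as the sum of the lengths of $e\cap D$ over its edges $e$.

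\begin{lemma}\label{lem:disc}
Let $D$ be one of the four discs, with center $O$ and radius $R$. Every tour of $V$ has length at least $4R-32h$ inside $D$.
\end{lemma}

\begin{proof}
For $0\le r<R$ let $S_r:=\{v\in V:\dist(O,v)\le r\}$, and let $N(r)$ be the number of tour edges in $\delta(S_r)$. As $\emptyset\ne S_r\ne V$, this number is even and positive. An edge whose ends have distances $p\le q$ from $O$ contributes $\min\{q,R\}-\min\{p,R\}$ to $\int_0^RN(r)\,dr$. Its part inside $D$ is at least this long, and we call the difference its \emph{surplus}. The length of the tour inside $D$ is thus the integral plus the sum of all surpluses.

The radii with $N(r)=2$ form finitely many intervals of the form $[a,b)$. Let $r_1$ be the smallest such radius that is at least $15h$, and let $r_{i+1}$ be the smallest one that is at least $r_i+h$, as long as these exist. This yields $r_1,\dots,r_k$ with $k\ge0$. Outside $[0,15h)$ and the $k$ intervals $[r_i,r_i+h)$ we have $N(r)\ge4$. Hence
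\begin{equation}\label{eq:integral}
\int_0^RN(r)\,dr\ \ge\ 4R-30h-2kh .
\end{equation}

For $1\le i<k$ let $W_i:=S_{r_{i+1}}\setminus S_{r_i}$. At most $N(r_i)+N(r_{i+1})=4$ tour edges leave $W_i$, so the tour induces at most two paths on $W_i$ (a path may be a single vertex). By Lemma~\ref{lem:spokes}(b) the set $W_i$ meets all three spokes, and $O\notin W_i$. So one of the paths has an edge $uv$ between different spokes. This edge lies entirely in $D$. Let $p\le q$ be the distances of $u$ and $v$ from $O$. Projecting onto the line $Ov$ shows that $\dist(u,v)\ge q-p\cos\alpha$. As $p>r_i$, the surplus of $uv$ is at least
\begin{equation}\label{eq:surplus}
(1-\cos\alpha)\,r_i .
\end{equation}
This is at least $2h$, because $1-\cos30^\circ>2/15$ and $r_i\ge15h$.

The sets $W_i$ are disjoint, so these edges are distinct and the surpluses add up to at least $2(k-1)h$. Adding this to~\eqref{eq:integral} proves the lemma.
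\end{proof}

\begin{theorem}\label{thm:opt}
We have $4L-128h\le\OPT(V)\le4L$.
\end{theorem}

\begin{proof}
For the lower bound, sum Lemma~\ref{lem:disc} over the four disjoint discs. For the upper bound, add the edges $AB$ and $CM$ to $G$. The result is a connected Eulerian graph of length $4L$, and an Euler tour of it can be shortcut to a tour.
\end{proof}

\subsection{The Limit of the Integrality Ratio}\label{sec:limit}

It remains to check that $\LP(V)$ is close to the length of $G$.

\begin{lemma}\label{lem:lp}
Let $H$ be a subdivision of $K_4$ with vertex set $V$ in which each of the six paths has at least three edges. Then $\LP(V)$ is at most the length of $H$.
\end{lemma}

\begin{proof}
For each of the four vertices $w$ of degree three choose two neighbors $u,v$. The four triangles $wuv$ are vertex-disjoint. Let $x$ be $\frac12$ on their edges, $1$ on the remaining edges of $H$, and $0$ elsewhere. The degree equations hold. Since $\dist(u,v)\le\dist(u,w)+\dist(w,v)$, the cost of $x$ is at most the length of $H$.

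In the support of $x$, replace the edges of each triangle by a new vertex joined to $w$, $u$ and $v$. The new graph is again a subdivision of $K_4$ and hence 2-edge-connected. Given $\emptyset\ne X\subsetneq V$, add to $X$ each new vertex with at least two neighbors in $X$. A triangle split by $X$ contributes $1$ to $x(\delta(X))$, and its star contributes one edge to the new cut. An unsplit triangle contributes to neither. So $x(\delta(X))$ equals the size of the new cut, which is at least $2$.
\end{proof}

Let $\rho$ be the distance from a corner to the nearest internal vertex of $T'_{n,m}$. Then $\mu\le\rho<\mu+\gamma\le11h$.

\begin{theorem}\label{thm:lp}
We have $3L-36h\le3L-3-3\rho\le\LP(V)\le3L$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:lp} for $H=G$. For the lower bound let $y_v:=\frac12$ for the base vertices other than the corners, $y_v:=\frac\gamma2$ for the internal vertices of $T'_{n,m}$, and $y_v:=0$ otherwise.

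Two base vertices are at least $1$ apart, and two internal vertices are at least $\gamma$ apart. Since $\sin30^\circ=\frac12$, a base vertex other than a corner has distance at least $\frac12$ from all internal vertices, and an internal vertex of $T'_{n,m}$ has distance at least $\frac\rho2\ge\frac{1+\gamma}2$ from all base vertices. Thus $\dist(u,v)\ge y_u+y_v$ for all $u\ne v$. By the degree equations,
\[
\LP(V)\ \ge\ 2\sum_{v\in V}y_v\ \ge\ 3(n-1)+3(n/\sqrt3-\rho)\ =\ 3L-3-3\rho.\qedhere
\]
\end{proof}

We can now conclude the main theorem.

\begin{theorem}\label{thm:main}
The integrality ratios of $T_{n,m}$ and $T'_{n,m}$ differ from $4/3$ by $O(1/n+1/m)$. In particular, for $n\le\frac32m$ and $n\to\infty$ both converge to $4/3$, with error $O(1/n)$.
\end{theorem}

\begin{proof}
We have $h/L\le\max\{1/n,1/m\}\le1/22$, and Theorems~\ref{thm:opt} and~\ref{thm:lp} give
\[
\frac{4L-128h}{3L}\ \le\ \frac{\OPT(V)}{\LP(V)}\ \le\ \frac{4L}{3L-36h}.\qedhere
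\]
\end{proof}

\subsection{Sharper Constants}\label{sec:rate}

For $n\le\frac32m$ the proof in~\cite{HZ} places the ratio of $T'_{n,m}$ between $\frac{4L-69}{3L}=\frac43-\frac{23}L$ and $\frac{4L-17}{3L-33}$, which is larger than $\frac43$. So far we have chosen our constants for convenience. With a little more arithmetic both bounds can be improved.

\begin{theorem}
Let $n\le\frac32m$. The integrality ratios of $T_{n,m}$ and $T'_{n,m}$ are at least $\frac43-\frac{21}L$. The ratio of $T'_{n,m}$ is at most $\frac43-\frac2{3L}$, and hence equals $\frac43-\Theta(1/n)$.
\end{theorem}

\begin{proof}
Here $h=1$, $10\le\rho<11$ and $L>63$. In the proof of Lemma~\ref{lem:disc}, start choosing the radii $r_i$ at $s$ instead of $15$, where $s=10$ for the corner discs of $T'_{n,m}$ and $s=0$ in all other cases. Lemma~\ref{lem:spokes}(b) allows this. The right side of~\eqref{eq:integral} becomes $4R-2s-2k$, and $r_i\ge s+i-1$. By~\eqref{eq:surplus}, the length inside $D$ falls short of $4R$ by at most
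\[
2s+2+\sum_{j=s}^\infty\max\{0,\ 2-(1-\cos\alpha)j\}.
\]
This is $4.5$ for the disc around $M$. For a corner disc it is at most $18$ if $s=0$ and at most $24$ if $s=10$, again because $1-\cos30^\circ>2/15$. Therefore
\[
\OPT(T_{n,m})\ge4L-58.5\qquad\text{and}\qquad\OPT(T'_{n,m})\ge4L-76.5 .
\]
With $\LP(T_{n,m})\le3L$ this proves the claim for $T_{n,m}$.

Now let $V=T'_{n,m}$, and let $P_A$ be the internal vertex nearest to $A$. Its distance from the side $AB$ is $\rho/2$, so some vertex $Q_A$ on $AB$ has $\dist(P_A,Q_A)\le(\rho+1)/2$. Define $P_B,Q_B,P_C,Q_C$ by rotation about $M$. In $G$, replace the edges $AP_A,BP_B,CP_C$ by $Q_AP_A,Q_BP_B,Q_CP_C$. This saves at least $3(\rho-1)/2\ge13.5$ in length, and Lemma~\ref{lem:lp} still applies. Hence the ratio is at least
\[
\frac{4L-76.5}{3L-13.5}\ =\ \frac43-\frac{19.5}{L-4.5}\ \ge\ \frac43-\frac{21}L .
\]

Finally, join the boundary of the triangle to the closed walk $P_A,M,P_C,M,P_B,P_A$ by two copies of $P_AQ_A$. The resulting closed walk passes through all vertices. As $\dist(P_A,P_B)=n-\sqrt3\rho$, we get
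\[
\OPT(V)\le3n+4(n/\sqrt3-\rho)+(n-\sqrt3\rho)+(\rho+1)=4L+1-(3+\sqrt3)\rho .
\]
Theorem~\ref{thm:lp} now gives $\frac43\LP(V)-\OPT(V)\ge(\sqrt3-1)\rho-5>2$. Dividing by $\LP(V)\le3L$ proves the upper bound.
\end{proof}

\end{document}
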